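\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Fano orbifolds, ternary codes and the Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct 24-dimensional string orbifolds with Witten genus $\pm24\Delta$ that carry both a K\"ahler metric of positive Ricci curvature and a metric of nonnegative sectional curvature. Hence the K\"ahler case and the nonnegatively curved case of the H\"ohn--Stolz conjecture both fail for orbifolds. The K\"ahler metrics satisfy pointwise curvature bounds that force the Witten genus of a string manifold to vanish. More generally, every self-dual ternary code gives rise to toric Fano string orbifolds whose Witten genus is, up to sign and a power of $\eta$, the index of the holomorphic superconformal field theory of the code. As a warm-up, we treat a single 3-sphere with two units of flux.
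\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the relation between curvature and the Witten genus. G.~H\"ohn and S.~Stolz conjectured that a closed string manifold of positive Ricci curvature has Witten genus zero~\cite{Stolz}. The conjecture is the loop space analog of Lichnerowicz's theorem, and it has been one of the main reasons to look for a geometric model of elliptic cohomology. A.~Dessai singled out two cases~\cite{Dessai}: Fano manifolds, and manifolds of nonnegative sectional curvature. In the first case there is also a physical argument for vanishing, due to J.~Yagi~\cite{Yagi}. Orbifolds have loop spaces, sigma models and Witten genera too, so one can ask the same questions about them. We show that in both cases the answer for orbifolds is negative. We do not decide either case for manifolds.

The construction has two steps. First we divide a product of $n$ three-spheres by an $n$-dimensional torus that is isotropic for a certain indefinite form of determinant $\pm3^n$. The quotient is a string orbifold, and we evaluate its Witten genus in closed form. The answer depends only on a ternary code attached to the torus, which is 3-adic information. The curvature, on the other hand, depends continuously on the real position of the torus. The second step prescribes these two things independently.

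We state the results in \S\ref{sec:results}. We then explain the physics that suggested them (\S\ref{sec:physics}), compare with earlier work (\S\ref{sec:compare}--\S\ref{sec:SST}), and fix definitions (\S\ref{sec:background}).

\subsection{Statement of results}\label{sec:results}

An orbifold $X$ is \emph{string} if it is spin and the class $p_1/2$ is trivialized in its integral orbifold cohomology. Its Witten genus $\Wit(X)$ is a sum over all twisted sectors; see Definition~\ref{def:Wit}. Write $\Delta=\eta^{24}$ for the discriminant and $\mathcal R$ for the curvature operator of a metric.

\begin{thm}\label{thm:main}
There is a constant $K$ such that for every $\epsilon>0$ there exists a compact, effective, simply connected orbifold $X$ of real dimension $24$ with the following properties.
\begin{enumerate}
\item $X$ has a unique string structure, and $\Wit(X)=\pm24\Delta$.
\item $X$ has a K\"ahler metric with $\Ric\ge1$ and $-\epsilon\le\mathcal R\le K$. It is a toric Fano orbifold.
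\item $X$ has a Riemannian metric of nonnegative sectional curvature and positive Ricci curvature.
\end{enumerate}
\end{thm}

Known results show that no manifold satisfies both (1) and (2) when $\epsilon$ is small.

\begin{prop}\label{prop:mfld}
For every $m\ge2$ and every $K$ there is an $\epsilon>0$ such that each closed string $m$-manifold with $\Ric\ge1$ and $-\epsilon\le\mathcal R\le K$ has Witten genus zero.
\end{prop}

The examples are easy to describe. Let $M$ be a rational $n\times n$ matrix with $M^{\sf T}M=3I$, and put
\begin{equation}\label{eq:W}
W_M=\{(x,y)\in\R^n\times\R^n\mid x-2y=My\}.
\end{equation}
The image of $W_M$ in $\R^{2n}/\Z^{2n}$ is an $n$-dimensional torus $T_M$. It acts on $(\C^2)^n$ by $(z_j,w_j)\mapsto(e^{2\pi ix_j}z_j,e^{2\pi iy_j}w_j)$, and we set
$$
X_M=[(S^3)^n/T_M].
$$
The same matrix defines a ternary code
$$
C(M)=\{c\bmod 3\mid c\in\Z^n,\ Mc\in3\Z^n\}\subset\F_3^n .
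$$
Following D.~Gaiotto and T.~Johnson-Freyd~\cite{GJ}, the \emph{index} of a self-dual code $C\subset\F_3^n$ is the signed count of its words without zeros,
$$
\ind(C)=\sum_{c\in C\cap\{\pm1\}^n}c_1c_2\cdots c_n\in\Z .
$$

\begin{thm}\label{thm:formula}
The quotient $X_M$ is a simply connected orbifold of dimension $2n$ with a unique string structure, the code $C(M)$ is self-dual, and
$$
\Wit(X_M)=\pm\ind(C(M))\,\eta^{2n}.
$$
\end{thm}

\begin{thm}\label{thm:codes}
Let $C\subset \F_3^n$ be a self-dual code and let $\epsilon>0$. After possibly changing the sign of one coordinate of $C$, there is a matrix $M$ as above such that $C(M)=C$ and $X_M$ has properties (2) and (3) of Theorem~\ref{thm:main}. The constant $K$ is independent of $n$, $C$ and $\epsilon$.
\end{thm}

Theorem~\ref{thm:main} is the case of the ternary Golay code. Direct sums of that code give examples with genus $\pm(24\Delta)^m$ in every dimension $24m$. For properties (1) and (3) alone, one can take $M=H/2$ with $H$ a Hadamard matrix of order~12; see Example~\ref{ex:Hadamard}.

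\subsection{Physical motivation from gauged Wess--Zumino--Witten models}\label{sec:physics}

This subsection is heuristic, and the proofs do not use it.

Positive Ricci curvature drives a sigma model to strong coupling, where one expects supersymmetry to break and the index to vanish. Gaiotto, Johnson-Freyd and Witten~\cite{GJW} explain how flux can prevent this. The $(0,1)$ sigma model on $S^3$ with $k\ne0$ units of flux flows to a superconformal Wess--Zumino--Witten model whose left-moving symmetry is $\mathrm{SU}(2)$ at level $|k|-1$. The ordinary Witten genus cannot see this effect, since it does not depend on the string structure.

Our idea is to gauge an anomaly-free torus of rank $n$, in the sense of~\cite{WittenWZW}, in $n$ copies of this model. The target becomes $X_M$. It has no third cohomology, but the flux survives in the phases of its twisted sectors. For $k=2$ the left-moving central charge of each copy is~1, so gauging removes all left-movers. On the right there remain $n$ copies of the $\mathcal N=2$ minimal model of central charge~1. This suggests that the sigma model on $X_M$ flows to one of the chiral theories that Gaiotto and Johnson-Freyd build from self-dual ternary codes. They prove that the theory attached to $C$ has index $\ind(C)$, and that the Golay code gives J.~Duncan's Conway moonshine module~\cite{GJ,Duncan}. Theorem~\ref{thm:formula} is the equality of indices predicted by this flow.

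\subsection{Comparison with earlier vanishing theorems}\label{sec:compare}

The known vanishing theorems use symmetry, residues or the Bochner technique. Work of K.~Liu, Dessai and H\"ohn shows that a nontrivial action of $\mathrm{SU}(2)$ on a connected string manifold forces vanishing~\cite{Liu,Dessai}. M.~Wiemeler proved vanishing for toric string Fano manifolds~\cite{WiemelerToric} and for large classes of complete intersections~\cite{WiemelerCI}. Theorem~\ref{thm:main} shows that his toric theorem does not extend to orbifolds.

P.~Landweber and R.~Stong wrote the Witten genus of a string complete intersection as the only residue of an elliptic function; see~\cite{HBJ}, and \cite{ChenHan,Xiao} for extensions. Residue formulas for gauge theories are developed in~\cite{BEHT}. We also begin with a sum of residues on an abelian variety. The difference is that our $p_1/2$ vanishes on $X_M$ but not on $BT_M$, so the local integrands do not assemble into an elliptic function. Their failure to do so is what we compute.

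R.~Bettiol and M.~Goodman~\cite{BG} use Weitzenb\"ock formulas to obtain vanishing from positivity conditions on $\mathcal R$. Our examples limit what local arguments can achieve. A proof of the H\"ohn--Stolz conjecture for Fano manifolds, or for nonnegatively curved manifolds, must at some point use a property that orbifolds lack.

\subsection{Relation to the Segal--Stolz--Teichner program}\label{sec:SST}

D.~Berwick-Evans obtains the Witten class as a 1-loop determinant over the constant super tori in a manifold~\cite{BE}, and points out that for a quotient stack these tori carry pairs of commuting group elements. Definition~\ref{def:Wit} sums the corresponding determinants over all such pairs. Stolz and Teichner's proposal~\cite{ST} predicts that the sum lies in the image of $\pi_*\TMF$. The smallest positive multiple of $\Delta$ in that image is $24\Delta$~\cite{Hopkins}, which is the value in Theorem~\ref{thm:main}. Thus $X$ is a geometric candidate for the class that \cite{GJ} associates with Conway moonshine. We compute only the modular form; we construct neither the field theory nor a class in~$\TMF$.

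\subsection{Notation, terminology and some background}\label{sec:background}

\subsubsection{Theta functions}
Put $\e(z)=e^{2\pi iz}$, $q=\e(\tau)$ and $E=\C/(\Z\tau+\Z)$. The odd theta function
$$
\theta(z)=\sum_{r\in\Z+1/2}(-1)^{r-1/2}q^{r^2/2}\e(rz)
$$
has simple zeros at the lattice points and no others. It satisfies $\theta'(0)=2\pi i\eta^3$ and
\begin{equation}\label{eq:theta}
\theta(z+a\tau+b)=(-1)^{a+b}q^{-a^2/2}\e(-az)\theta(z),\qquad a,b\in\Z .
\end{equation}
Hence $\zeta=\theta'/\theta$ satisfies $\zeta(z+a\tau+b)=\zeta(z)-2\pi ia$. For real $a,b$ put
$$
\theta_{a,b}(z)=\e\big(a(z+\tfrac12(a\tau+b))\big)\,\theta(z+a\tau+b).
$$
For $m\in\Z$ we then have
\begin{equation}\label{eq:char}
\theta_{a+m,b}=(-1)^m\e(-mb/2)\theta_{a,b},\qquad \theta_{a,b+m}=(-1)^m\e(ma/2)\theta_{a,b}.
\end{equation}

The function $\Theta(y)=\theta(2y)/\theta(y)$ is entire, and
\begin{equation}\label{eq:Theta}
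\Theta(y+a\tau+b)=(-1)^{a+b}q^{-3a^2/2}\e(-3ay)\Theta(y),\qquad a,b\in\Z.
\end{equation}
Let $\chi_3$ and $\chi_4$ be the nontrivial Dirichlet characters modulo 3 and 4, and put $\chi_{12}=\chi_3\chi_4$. The quintuple product identity reads
\begin{equation}\label{eq:quintuple}
\eta\,\Theta(y)=\sum_{\ell\in\Z}\chi_{12}(\ell)\,q^{\ell^2/24}\e(\ell y/2).
\end{equation}

\subsubsection{The Witten genus of a string orbifold}\label{sec:def}
Orbifold elliptic genera are sums over commuting pairs~\cite{BL,DLM}. For the Witten genus the terms carry phases determined by the string structure~\cite{Vafa,AF}. We spell this out for the quotients that we need.

Let a torus $T=\mathfrak t/\Lambda$ act on a closed manifold $Z$ with finite isotropy groups, and let $X=[Z/T]$ be oriented. The cohomology of $X$ is that of the Borel construction $Z_T$. Suppose that the sum of $TZ$ and a trivial representation is equivariantly isomorphic to $Z\times V$, where $V$ is a complex representation with weights $\mu_1,\dots,\mu_N\in\Lambda^*$ and $\sum\mu_j\in2\Lambda^*$. Then $X$ is spin, and its class $p_1/2$ is the pullback of
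$$
\lambda=\tfrac12\sum\mu_j^2\in H^4(BT;\Z)=\mathrm{Sym}^2\Lambda^*.
$$
Since $H^3(BT;\Z)=0$, a string structure up to homotopy is the same as a lift $\tilde\lambda\in H^4(BT,Z_T;\Z)$ of $\lambda$.

Let $g,h\in T$, choose lifts $\alpha,\beta\in\mathfrak t$, and let $F$ be a component of the common fixed set $Z^{g,h}$. The group $A$ generated by $g$ and $h$ is finite. Restriction of $\tilde\lambda$ to a point of $F$ gives a class $\tilde\lambda_F\in H^4(BT,BA;\Z)$, independent of the point. A character $\phi$ of $T$ that is trivial on $A$ has a relative Chern class $\bar\phi\in H^2(BT,BA;\Z)$. The Serre spectral sequence of the torus bundle $BA\to BT$ shows that $H^4(BT,BA;\Z)$ is generated by the products $\bar\phi\,\psi$ with $\psi\in\Lambda^*$. The only relations are bilinearity, and $\bar\phi\,\psi=\bar\psi\,\phi$ when both characters are trivial on $A$. So there is a homomorphism
\begin{equation}\label{eq:phase}
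\omega_{\alpha,\beta}\colon H^4(BT,BA;\Z)\to\C^\times,\qquad
\bar\phi\,\psi\mapsto\e\big(\tfrac12(\psi(\alpha)\phi(\beta)-\phi(\alpha)\psi(\beta))\big).
\end{equation}

Let $c_j$ be the first Chern class of the line bundle with weight $\mu_j$. Let $J$ be the set of $j$ for which $\mu_j$ is trivial on $A$. The other weights give the normal bundle of $F$ a complex structure, which we use to orient $[F/T]$.

\begin{defn}\label{def:Wit}
The \emph{Witten genus} of the string orbifold $X$ is
$$
\Wit(X)=\sum_{g,h\in T}\ \sum_{F\subset Z^{g,h}}\omega_{\alpha,\beta}(\tilde\lambda_F)\int_{[F/T]}\ \prod_{j\in J}c_j\ \prod_{j=1}^N\frac{\eta^3}{\theta_{\mu_j(\alpha),\mu_j(\beta)}(c_j/2\pi i)} .
$$
The integrals are orbifold integrals, so a point with isotropy group $G$ has mass $1/|G|$.
\end{defn}

The sum is finite, and its terms do not depend on the lifts. To check the second claim, write $\tilde\lambda_F=\sum\bar\phi_k\psi_k$, so that
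$$
\sum_j\mu_j(u)\mu_j(u')=\sum_k\big(\phi_k(u)\psi_k(u')+\psi_k(u)\phi_k(u')\big).
$$
By \eqref{eq:char} and \eqref{eq:phase}, adding $\gamma\in\Lambda$ to $\alpha$ multiplies the term by $\e(\sum\psi_k(\gamma)\phi_k(\beta))=1$. Adding it to $\beta$ multiplies the term by $\e(-\sum\phi_k(\alpha)\psi_k(\gamma))=1$.

\begin{rmk}
For a free action, Definition~\ref{def:Wit} is the usual Witten genus. In general, the terms with $g=1$ are Kawasaki's formula~\cite{Kawasaki} for the index of Witten's twisted Dirac operator~\cite{WittenDirac}. On the subgroup $H^3(BA;\Z)$, the phase \eqref{eq:phase} is the usual discrete torsion.

The phase involves no choice of convention. Consider any rule that is additive in $\tilde\lambda_F$, is natural in $T$, and has the same dependence on the lifts. Its ratio to \eqref{eq:phase} depends only on $(g,h)$. By naturality for $(\phi,\psi)\colon T\to U(1)^2$, the value of this ratio on $\bar\phi\,\psi$ depends only on $\psi(g)$ and $\psi(h)$. Taking $\phi=0$ shows that it is~1.
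\end{rmk}

\subsubsection{Residues}\label{sec:residues}
Let $L$ be a holomorphic line bundle and $D$ an effective divisor on a compact complex $n$-manifold $Y$. A \emph{principal part} along $D$ is a section $p$ of $L(D)/L$. It has a connecting class $[p]\in H^1(Y;L)$, which vanishes if $p$ comes from a global meromorphic section.

Suppose that $L_1\otimes\cdots\otimes L_n$ is the canonical bundle, and that $p_i$ is a principal part of $L_i$ along $D_i$, where $D_1\cap\dots\cap D_n$ is finite. Writing $p_i=s_i/f_i$ locally, we obtain a Grothendieck residue
$$
\Res_u(p_1,\dots,p_n)=\Res_u\begin{bmatrix}s_1\cdots s_n\\ f_1,\dots,f_n\end{bmatrix}
$$
at each point $u$ of the intersection. We use the global residue theorem in the following form: \emph{the sum of these residues is a universal constant times $\int_Y[p_1]\cup\dots\cup[p_n]$.} In particular it depends only on the classes $[p_i]$. This is the compatibility of local residues with the trace map, applied to the product of the classes that the $p_i$ define in the groups $H^1_{D_i}(Y;L_i)$; see \cite[III.9]{Hartshorne} and \cite[\S5.1]{GH}.

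\section{Warm-up: a single 3-sphere}\label{sec:warmup}

\subsection{Two units of flux}
Let $U(1)^2$ act on $S^3\subset\C^2$ with weights $x$ and $y$. The Euler class $xy$ is canonically trivialized over the sphere. A spin subtorus on which $\frac12(x^2+y^2)=2xy$ therefore preserves a string structure. This equation says that its Lie algebra is isotropic for
$$
x^2+y^2-4xy=v^2-3y^2,\qquad v:=x-2y .
$$
The isotropic line $v=\sqrt3\,y$ is irrational, so for one sphere there is no such circle. The line still defines a Riemannian foliation, whose transverse geometry will be the local model in \S\ref{sec:Kahler}.

\subsection{Moving a principal part}
Let $L$ be the line bundle on $E^2$, with coordinates $(x,y)$, whose sections transform like $\Theta(y)/\theta(v)$. Let $D\subset E^2$ be the divisor $\theta(x)\theta(y)=0$. On its preimage in $\C^2$ define
\begin{equation}\label{eq:s}
s(x,y)=\begin{cases}\e(-2ay)&\text{if }x\in a\tau+\Z,\\ \e(-2ax)&\text{if }y\in a\tau+\Z,\end{cases}\qquad a\in\Z .
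\end{equation}
The two formulas agree at the crossings, so $s$ locally extends to a holomorphic function on $\C^2$. For $t\in\C$ outside the lattice, let $D'_t\subset E^2$ be the divisor $v=t$. Consider the principal parts
$$
p=\frac{s(x,y)}{\theta(x)\theta(y)}\quad\text{along }D,\qquad\qquad p'_t=\frac{\Theta(y)}{\theta(v)}\,\zeta(v-t)\quad\text{along }D'_t .
$$

\begin{lem}\label{lem:move}
These are principal parts of $L$ on $E^2$, and $\theta'(0)[p]=-[p'_t]$ in $H^1(E^2;L)$.
\end{lem}

\begin{proof}
The function
$$
\Phi=\zeta(2y)-\zeta(x)+\zeta(v-t)+\zeta(t)
$$
is elliptic in both $x$ and $y$. Hence $\Psi=\Phi\cdot\Theta(y)/\theta(v)$ is a meromorphic section of $L$. We examine it at the generic point of each possible polar divisor.

Since $\zeta$ is odd, $\Phi$ vanishes along $v=0$, so $\Psi$ has no pole there. When $y$ is a nonzero 2-torsion point, the zero of $\Theta(y)$ cancels the pole of $\zeta(2y)$. Along $D'_t$ the principal part of $\Psi$ is $p'_t$.

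Along $D$ we use $\theta(x)\theta(y)\Psi=\theta(x)\theta(2y)\Phi/\theta(x-2y)$. By \eqref{eq:theta}, its value at $x=a\tau+b$ is
$$
-\frac{\theta'(a\tau+b)\,\theta(2y)}{\theta(-2y+a\tau+b)}=\theta'(0)\,\e(-2ay),
$$
and its value at $y=a\tau+b$ is
$$
\frac{\theta(x)\,\theta'(2a\tau+2b)}{\theta(x-2a\tau-2b)}=\theta'(0)\,\e(-2ax).
$$
Thus $\theta'(0)p$ and $p'_t$ agree generically with the polar parts of $\Psi$, so they descend to $E^2$. Subtracting local representatives of both from $\Psi$ leaves a section with no poles in codimension one, which is holomorphic. Therefore $\theta'(0)p+p'_t$ is the principal part of the global section $\Psi$.
\end{proof}

\section{The orbifolds $X_M$ and their curvature}\label{sec:geometry}

Put $Z=(S^3)^n$ and $v_i=x_i-2y_i$. Let $B$ be the symmetric bilinear form on $\R^{2n}$ with
$$
B(u,u)=\sum_i(x_i^2+y_i^2-4x_iy_i)=\sum_i(v_i^2-3y_i^2).
$$
The condition $M^{\sf T}M=3I$ says that $W=W_M$ is isotropic, and so it equals its own orthogonal complement. Write $\Lambda=W\cap\Z^{2n}$ and $T=T_M=W/\Lambda$. For a vector $a\in\R^n$, let $\sigma(a)$ be the sum of its entries. Reducing $B(u,u)=0$ modulo 2 gives
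\begin{equation}\label{eq:parity}
\sigma(x)+\sigma(y)\equiv\sigma(v)+\sigma(y)\equiv0\pmod 2\qquad\text{on }\Lambda .
\end{equation}

\subsection{The string structure}

\begin{lem}\label{lem:string}
The quotient $X_M$ is an effective, simply connected orbifold. It has a unique string structure, namely $\tilde\lambda=2\sum_i\varepsilon_i$. Here $\varepsilon_i\in H^4(BT,Z_T;\Z)$ is the Euler class $x_iy_i$ of the $i$th copy of $\C^2$, taken relative to the tautological section over $Z$.
\end{lem}

\begin{proof}
Suppose that $u\in W$ has $x_iy_i=0$ for all $i$. Then $0=B(u,u)=\sum(x_i^2+y_i^2)$, so $u=0$. This shows that the isotropy groups are finite. They are trivial where no coordinate vanishes. The Borel construction is simply connected because $Z$ and $BT$ are.

We have $TZ\oplus\R^n\cong Z\times\C^{2n}$, with weights $x_i$ and $y_i$. By \eqref{eq:parity} we are in the setting of \S\ref{sec:def}, and $\lambda=2\sum x_iy_i$ because $W$ is isotropic. So $\tilde\lambda$ is a string structure.

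The group $H^3(X_M;\Z)$ is the group of integral linear relations among the quadrics $x_iy_i$ on $W$. Their common zero set in $W_\C$ is a union of complexified real subspaces, so it is $\{0\}$ by the first paragraph. Fewer than $n$ quadrics on $\C^n$ always have a nonzero common zero. Hence there are no relations, and the string structure is unique.
\end{proof}

\subsection{Nonnegative sectional curvature}

\begin{lem}\label{lem:sec}
The metric on $X_M$ induced by the product of the round metrics has nonnegative sectional curvature and positive Ricci curvature.
\end{lem}

\begin{proof}
The first claim follows from O'Neill's formula. Suppose that $U\ne0$ is a horizontal vector with $\Ric(U,U)=0$. Then every horizontal plane containing $U$ has curvature zero in $Z$. So for each horizontal $U'$ and each $i$, the components $U_i,U'_i\in TS^3$ are linearly dependent.

Choose $i$ with $U_i\ne0$. The plane orthogonal to $U_i$ in the $i$th factor is orthogonal to all horizontal vectors, so it is vertical. It therefore comes from a plane in $W$ whose vector fields vanish, at the given point, in every other factor. Take $u\ne0$ in this plane with $y_i=0$. Then $x_jy_j=0$ for every $j$, and we saw above that this forces $u=0$. This is a contradiction.
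\end{proof}

\subsection{K\"ahler metrics}\label{sec:Kahler}

\begin{lem}\label{lem:Kahler}
There is a constant $K$ with the following property. Given $n$ and $\epsilon>0$, if $M$ is close enough to $\sqrt3\,I$, then $X_M$ has a toric K\"ahler metric with $\Ric\ge1$ and $-\epsilon\le\mathcal R\le K$.
\end{lem}

\begin{proof}
In this proof we allow real solutions $M$ of $M^{\sf T}M=3I$. Let $|z|^2$ and $|w|^2$ be the vectors with entries $|z_i|^2$ and $|w_i|^2$, and put $\mathbf 1=(1,\dots,1)$. The set
$$
N_M=\{(z,w)\in\C^{2n}\mid (M+2I)^{\sf T}|z|^2+|w|^2=\mathbf 1\}
$$
is a level set of the moment map for the action of $W_M$. For $M=\sqrt3\,I$ it is a regular level set, namely the product of $n$ copies of the ellipsoid
$$
Q=\{(z,w)\in\C^2\mid(2+\sqrt3)|z|^2+|w|^2=1\}.
$$
Adding the $n$ equations shows that for $M$ near $\sqrt3\,I$ the sets $N_M$ stay in a fixed compact set. So they form a smooth family of compact submanifolds. Radial projection in each copy of $\C^2$ gives a $U(1)^{2n}$-equivariant diffeomorphism $N_M\to Z$ for $M=\sqrt3\,I$, and hence for all nearby $M$. When $M$ is rational, this identifies $X_M$ with the toric K\"ahler quotient $[N_M/T_M]$.

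Whether or not $M$ is rational, the orbits of $W_M$ form a Riemannian foliation of $N_M$ with $n$-dimensional leaves. By O'Neill's formula, its transverse curvature tensor depends continuously on $M$ and on the point.

The ellipsoid $Q$ has positive sectional curvature. Its foliation by the line $v=\sqrt3\,y$ therefore has transverse Gauss curvature in some interval $[a,b]$ with $a>0$. For $M=\sqrt3\,I$ the transverse metric on $N_M$ is locally a product of $n$ such surfaces, so $\Ric\ge a$ and $0\le\mathcal R\le b$. By compactness, all nearby $M$ have $\Ric\ge a/2$ and $-\epsilon a/2\le\mathcal R\le2b$. Multiply the metric by $a/2$ and take $K=4b/a$.
\end{proof}

\section{The Witten genus of $X_M$}\label{sec:genus}

Consider the abelian variety $E_M=W_\C/(\Lambda\tau+\Lambda)$, with the holomorphic volume form $du$ given by a basis of $\Lambda$. We take determinants of linear forms on $W$ in this basis. Let $L_i$ and $D_i$ be the pullbacks of $L$ and $D$ along $(x_i,y_i)\colon E_M\to E^2$.

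Identify a pair $(g,h)\in T^2$ with the point $u=\alpha\tau+\beta\in E_M$. The pair has a common fixed point in $Z$ exactly when $u$ lies in $P=D_1\cap\dots\cap D_n$. In particular $P$ is finite. Since $0\in P$, it follows that no $D_i$ is all of $E_M$. So each $D_i$ is a divisor, and $p$ pulls back to a principal part $p_i$ of $L_i$ along $D_i$.

Put
$$
G(u)=\prod_{i=1}^n\frac{\Theta(y_i(u))}{\theta(v_i(u))}.
$$
By \eqref{eq:theta}, \eqref{eq:Theta} and \eqref{eq:parity}, translation by $\gamma\tau+\gamma'$ with $\gamma,\gamma'\in\Lambda$ multiplies $G$ by $q^{B(\gamma,\gamma)/2}\e(B(\gamma,u))=1$. Hence $G$ is a meromorphic function on $E_M$ and $\bigotimes L_i$ is trivial. We use $du$ to identify this bundle with the canonical bundle.

\subsection{Twisted sectors as residues}

\begin{prop}\label{prop:residue}
We have
$$
\Wit(X_M)=\pm(2\pi i)^n\eta^{6n}\sum_{u\in P}\Res_u(p_1,\dots,p_n).
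$$
\end{prop}

\begin{proof}
Fix $u=\alpha\tau+\beta\in P$. The fixed set is $F=\prod F_i$, where $F_i$ is the unit sphere in the fixed subspace of the $i$th copy of $\C^2$. Let $f_i\in\{x_i,\,y_i,\,x_iy_i\}$ be the Euler class of that subspace.

A polynomial $\varphi$ on $W_\C$ defines a cohomology class on $[F/T]$, with characters sent to first Chern classes. We first claim that
\begin{equation}\label{eq:integral}
\int_{[F/T]}\varphi=\pm\Res_0\begin{bmatrix}\varphi\,du\\ f_1,\dots,f_n\end{bmatrix},
\end{equation}
with a sign independent of $F$. Extend $\varphi$ to $\C^{2n}$ and localize with respect to $U(1)^{2n}$, with a generic equivariant parameter $\delta\in\C^{2n}$. At a fixed point of $[F/T]$, exactly one coordinate in each factor is nonzero. Its weight $l_i$ is a linear factor of $f_i$. The isotropy group has order $|\det(l_1,\dots,l_n)|$. The orientation of $[F/T]$ differs from the complex one by the sign of this determinant and an overall sign. So the fixed point contributes
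$$
\pm\frac{\varphi}{\det(l_1,\dots,l_n)\prod_i(f_i/l_i)},
$$
evaluated at the point of $\delta+W_\C$ where all the $l_i$ vanish. These are the residues at the common zeros of $f_1,\dots,f_n$ on $\delta+W_\C$. Letting $\delta\to0$ proves \eqref{eq:integral}.

The orbifold $[F/T]$ has real dimension $2(|J|-n)$, and $\prod_{j\in J}\mu_j=\prod_if_i$. By \eqref{eq:integral}, the term of $u$ in Definition~\ref{def:Wit} is therefore $\pm(2\pi i)^n\eta^{6n}$ times the residue at $\xi=0$ of
$$
\frac{\omega_{\alpha,\beta}(\tilde\lambda_F)\ \e\big(-\sum_j\mu_j(\alpha)\,\mu_j(\xi+u/2)\big)\ d\xi}{\prod_i\theta(x_i(u+\xi))\,\theta(y_i(u+\xi))},
$$
where the denominator is grouped into $n$ factors according to $i$. Since $B$ vanishes on $W_\C$,
$$
\sum_j\mu_j(\alpha)\mu_j=2\sum_i\big(x_i(\alpha)\,y_i+y_i(\alpha)\,x_i\big).
$$
Together with Lemma~\ref{lem:string}, this writes the numerator as a product over $i$. It remains to show that the $i$th factor restricts on $D_i$ to the function \eqref{eq:s}.

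Write $x_i(u)=a\tau+b$ and $y_i(u)=a'\tau+b'$ with real coefficients. By the symmetry between $x$ and $y$ we may assume $a,b\in\Z$, and choose the base point of $F$ to have $z_i\ne0$. Then $2\varepsilon_i$ restricts to $2\bar x_iy_i$, whose phase is $\e(a'b-ab')$. The $i$th factor is
$$
\e\big(a'b-ab'-2a\,y_i(\xi+u/2)-2a'x_i(\xi+u/2)\big)=\e\big(-2a\,y_i(u+\xi)-2a'x_i(\xi)\big).
$$
On the branch $x_i(\xi)=0$ this equals $\e(-2a\,y_i(u+\xi))$. If also $a',b'\in\Z$, there is a second branch $y_i(\xi)=0$, and there the factor equals $\e(-2a'x_i(u+\xi))$. So, as a function of $(x_i,y_i)$, it is a local holomorphic extension of~$s$.
\end{proof}

\subsection{From residues to a trace}
The map $v=(v_1,\dots,v_n)\colon W\to\R^n$ is an isomorphism, since $v=My$. Let $\Gamma=v(\Lambda)\subset\Z^n$, and let $d$ be its index. Then $v$ induces an isogeny $E_M\to E^n$.

\begin{prop}\label{prop:trace}
For every $t\in\C^n$ with no coordinate in $\Z\tau+\Z$,
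$$
\Wit(X_M)=\pm\frac{\eta^{3n}}{d}\sum_{u\in E_M,\ v(u)=t}G(u),
$$
with a sign independent of $t$.
\end{prop}

\begin{proof}
Pull back Lemma~\ref{lem:move}, with parameter $t_i$, along $(x_i,y_i)$. By \S\ref{sec:residues}, we may replace each $p_i$ in Proposition~\ref{prop:residue} by the pullback of $-p'_{t_i}/(2\pi i\eta^3)$. The new divisors $v_i=t_i$ meet transversally. At a common point $u$, the pullbacks of the $p'_{t_i}$ have residue $G(u)/\det(v_1,\dots,v_n)$, and this determinant is $\pm d$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:formula}}
From now on we use the coordinates $(v,y)$ on $\R^{2n}$. The lattice $\mathcal L=\Z^n\oplus\Z^n$ has dual $\mathcal L^*=\Z^n\oplus\frac13\Z^n$ with respect to $B$. The map $(v,y)\mapsto3y\bmod3$ identifies $\mathcal L^*/\mathcal L$ with $\F_3^n$, and it identifies $B\bmod\Z$ with $-\frac13$ times the dot product. Put $\Lambda'=W\cap\mathcal L^*$. By the definition of $C(M)$, this map gives an isomorphism
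$$
\Lambda'/\Lambda\cong C(M).
$$
Let $\rho=(\frac12,\dots,\frac12)$, and define
$$
R=\{(v,y)\in W\mid v\in\rho+\Z^n,\ 3y\in\rho+\Z^n\}.
$$
For a vector $\ell\in\Z^n$ and a Dirichlet character $\chi$, write $\chi(\ell)=\prod\chi(\ell_i)$.

\begin{lem}\label{lem:lattice}
\leavevmode
\begin{enumerate}
\item The code $C(M)$ is self-dual.
\item The set $R$ is a coset of $\Lambda'$, and $(v,y)\mapsto6y\bmod3$ is a bijection $R/\Lambda\to C(M)$.
\item The sign $(-1)^{\sigma(v-\rho)}\chi_4(6y)$ is constant on $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lattice $\Lambda'$ is a direct summand of $\mathcal L^*$, and $W^\perp=W$. So the vectors that pair integrally with $\Lambda'$ are those in $W+\mathcal L$. Hence $C(M)^\perp$ is the image of $(W+\mathcal L)\cap\mathcal L^*=\Lambda'+\mathcal L$, which is $C(M)$.

(2) By \eqref{eq:parity}, the functional $\rho\cdot v-\rho\cdot y$ is integral on $\Lambda$. Since $\Lambda$ is a direct summand of $\mathcal L$, there are $a,b\in\Z^n$ such that it agrees on $W$ with $a\cdot v-b\cdot y$. Then $(\rho-a,\frac13(\rho-b))$ is orthogonal to $W$, so it lies in $W$, and thus in $R$. Being nonempty, $R$ is a coset of $\Lambda'$. We have $2R\subset\Lambda'$, so $6y\bmod3$ lies in $C(M)$. Translating by an element of $\Lambda'$ with image $c\in C(M)$ adds $2c$ to this word. This gives the bijection.

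(3) Translating by $(v',c/3)\in\Lambda'$ multiplies the sign by $(-1)^{\sigma(v')+\sigma(c)}$. Isotropy gives $c\cdot c=3\,v'\cdot v'$, so this factor is~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemmas~\ref{lem:string} and~\ref{lem:lattice}, only the formula remains. Let $S$ be the sum in Proposition~\ref{prop:trace}; that proposition shows it is independent of $t$. Use $v$ as a coordinate on $W_\C$, so that $y=M^{\sf T}v/3$. For $\ell\in\Z^n$ put $r=M\ell/6$. Then $\ell\cdot y/2=r\cdot v$ and $\ell\cdot\ell/24=r\cdot r/2$, and \eqref{eq:quintuple} becomes
$$
\prod_i\Theta(y_i)=\eta^{-n}\sum_{\ell\in\Z^n}\chi_{12}(\ell)\,q^{r\cdot r/2}\,\e(r\cdot v).
$$
The points of $E_M$ over $t$ are $v=t+a\tau+b$, where $a$ and $b$ run over representatives of $\Z^n/\Gamma$. Applying \eqref{eq:theta} to the denominator of $G$ gives
\begin{equation}\label{eq:Fourier}
S\prod_i\theta(t_i)=\eta^{-n}\sum_{a,b,\ell}\chi_{12}(\ell)\,(-1)^{\sigma(a)+\sigma(b)}\,\e(r\cdot b)\,q^{(r+a)\cdot(r+a)/2}\,\e((r+a)\cdot t).
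\end{equation}

Only vectors $\ell$ with odd entries contribute. For these, the character $b\mapsto(-1)^{\sigma(b)}\e(r\cdot b)$ is trivial on $\Gamma$: if $(b,y)\in\Lambda$, its value is $(-1)^{\sigma(b)+\sigma(y)}=1$ by \eqref{eq:parity}. Its sum over $b$ is therefore $d$ if $r\in\rho+\Z^n$, and zero otherwise. The surviving vectors $\ell$ are those with $(r,\ell/6)\in R$.

Now compare the Fourier coefficients of $\e(\rho\cdot t)$ in \eqref{eq:Fourier}. On the left we find $Sq^{n/8}$. On the right we need $r=\rho-a$, and as $a$ varies this selects one representative of each class in $R/\Lambda$. Hence
$$
S=d\,\eta^{-n}\sum_{(v,y)\in R/\Lambda}(-1)^{\sigma(v-\rho)}\chi_4(6y)\,\chi_3(6y).
$$
By Lemma~\ref{lem:lattice}, the last sum is $\pm\sum_{c\in C(M)}\chi_3(c)=\pm\ind(C(M))$. Proposition~\ref{prop:trace} now gives $\Wit(X_M)=\pm\ind(C(M))\,\eta^{2n}$.
\end{proof}

\section{From codes to Fano orbifolds}

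\subsection{The Golay code}

\begin{ex}\label{ex:Hadamard}
Let $H$ be a Hadamard matrix of order 12 and put $M=H/2$. Then $M^{\sf T}M=3I$, and $C(M)$ is the kernel of $H$ modulo~3. This is the ternary Golay code. Its index is well known~\cite{GJ}, but it is quick to recompute.

Any two rows of $H$ differ in exactly six places. So for $c\in\{\pm1\}^{12}$, the entries of $Hc$ are even and congruent to each other modulo~4. Their squares sum to 144. Suppose that they are all divisible by~3. They cannot all be $2$ modulo $4$, for then the sum of squares would be at least $12\cdot36$. So they are divisible by~12, exactly one is nonzero, and $\pm c$ is a row of $H$. Conversely, these 24 vectors lie in the code, and they all have the same product of entries. Thus $\ind(C(M))=\pm24$ and
$$
\Wit(X_{H/2})=\pm24\Delta .
$$
\end{ex}

\subsection{The proofs of Theorems~\ref{thm:codes} and~\ref{thm:main}}

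\begin{proof}[Proof of Theorem~\ref{thm:codes}]
By Lemmas~\ref{lem:sec} and~\ref{lem:Kahler}, it suffices to find matrices $M$ with $C(M)=C$ arbitrarily close to $\sqrt3\,I$.

The length $n$ of a self-dual ternary code is divisible by~4. Identify $\R^n$ with $\mathbb H^{n/4}$, and let $M_0$ be left multiplication by the quaternion $i+j+k$. This is an integer matrix in $\sqrt3\cdot\SO_n(\R)$. The code $C(M_0)$ is its kernel modulo~3, and it is self-dual by Lemma~\ref{lem:lattice}.

By Witt's theorem, some $\bar g\in\mathrm O_n(\F_3)$ takes $C$ to $C(M_0)$. After changing the sign of one coordinate of $C$ if necessary, $\det\bar g=1$. Then $\bar g$ is a product of an even number of reflections in vectors of nonzero norm. Lifting these vectors to $\Z^n$ lifts $\bar g$ to an element $g\in\SO_n(\Z_{(3)})$.

Let $Y$ run over the skew-symmetric matrices with entries in $3\Z_{(3)}$. These are dense among the real skew-symmetric matrices. So the matrices
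$$
g_Y=g\,(I-Y)(I+Y)^{-1}\in\SO_n(\Z_{(3)})
$$
are dense in $\SO_n(\R)$, and they all reduce to $\bar g$. We can therefore make $M=M_0g_Y$ as close to $\sqrt3\,I$ as we like.

Finally, lift a word of $C$ to $c\in\Z^n$. After multiplying $c$ by a suitable integer congruent to 1 modulo~3, the vector $g_Yc$ is integral. It reduces to a word of $C(M_0)$, so $Mc\in3\Z^n$. Thus $C\subset C(M)$, and equality holds because both codes are self-dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:codes} to the code of Example~\ref{ex:Hadamard}. Changing the sign of a coordinate only changes the sign of the index, so Theorem~\ref{thm:formula} gives $\Wit(X_M)=\pm24\eta^{24}$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:mfld}}

\begin{proof}
Let $X$ be a closed connected string $m$-manifold satisfying the curvature bounds, with $\epsilon\le1$. Its Pontryagin numbers are integers, bounded by a constant depending on $m$ and $K$ times its volume. So there is a $v_0=v_0(m,K)>0$ such that they all vanish when the volume is less than $v_0$.

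Suppose instead that the volume is at least $v_0$. By Myers' theorem, the diameter is bounded in terms of $m$ and the fundamental group is finite. Bamler, Cabezas-Rivas and Wilking~\cite{BCW} prove that, given the dimension, an upper diameter bound and a lower volume bound, there is an $\epsilon>0$ such that every closed manifold with $\mathcal R\ge-\epsilon$ admits a metric with $\mathcal R\ge0$. A closed simply connected manifold with $\mathcal R\ge0$ is diffeomorphic to a symmetric space; see~\cite{Wilking}. So the universal cover of $X$ has a nontrivial smooth action of $\mathrm{SU}(2)$, and its Witten genus vanishes~\cite{Liu,Dessai}. The genus is multiplicative in finite covers, so $\Wit(X)=0$.
\end{proof}

The first half of this argument has no counterpart for orbifolds. Small volume bounds only the untwisted term in Definition~\ref{def:Wit}, and that term need not have integer coefficients.

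\end{document}
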